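\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\Fock}{\mathcal F(\mathcal H)}
\newcommand{\Hi}{H^\infty}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title[The Poisson boundary on full Fock space: a short proof]{A short proof of the classification of the Poisson boundary on full Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article concerns the non-commutative Poisson boundary of the Markov operator $P_\omega(x)=\sum_i\omega_i l_i^*xl_i$, where the $l_i$ are the left creation operators on a full Fock space. Bhat, Bikram, De and Rakshit showed that this boundary is an injective factor of type $III$ generated by the right creation operators, and they found its Connes type when there are finitely many $l_i$. We derive their theorem from the mean value property of the matrix entries of a harmonic operator. A Fej\'er sum gives the generators, and a variance estimate shows that the centralizer of the vacuum state is a factor. The same argument finds the type when there are infinitely many $l_i$.
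\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a short proof of the main theorem of Bhat, Bikram, De and Rakshit \cite{BBDR}, which identifies and classifies a non-commutative Poisson boundary on the full Fock space.

We first recall how such a boundary is defined. Let $P$ be a normal unital completely positive (UCP) map of a von Neumann algebra $N$ into itself. Call $x\in N$ \emph{harmonic} if $P(x)=x$. The $\sigma$-weak limit of the means $\frac1m\sum_{k<m}P^k$ along a free ultrafilter is a UCP projection $E$ of $N$ onto the harmonic elements. Under the Choi--Effros product
\[
x\circ y=E(xy)
\]
these elements form a von Neumann algebra, whose involution, norm, matrix order and $\sigma$-weak topology are inherited from $N$ (\cite[Theorem 3.1]{CE}, \cite[Theorem 3.3]{Iz04}). This algebra is Izumi's \emph{Poisson boundary} of $(N,P)$.

Our setting is the following. Let $\mathcal H$ be a Hilbert space with orthonormal basis $\{e_i:i\in\Theta\}$, where $\Theta$ is $\{1,\dots,n\}$ with $n>1$, or $\mathbb N$. On the full Fock space $\Fock=\mathbb C\Omega\oplus\bigoplus_{k\ge1}\mathcal H^{\otimes k}$ consider the left and right creation operators $l_i\eta=e_i\otimes\eta$ and $r_i\eta=\eta\otimes e_i$. Given numbers $\omega_i>0$ with sum $1$, put
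\[
P_\omega(x)=\sum_{i\in\Theta}\omega_i\,l_i^*xl_i,\qquad x\in B(\Fock).
\]
We write $\Hi$ for the Poisson boundary of $P_\omega$, and $G$ for the closed subgroup of $\mathbb R_+^*$ generated by the $\omega_i$. Since $\omega_1<1$, either $G=\lambda^{\mathbb Z}$ for a unique $\lambda\in(0,1)$, or $G=\mathbb R_+^*$.

The result to be proved is \cite[Theorem B]{BBDR}, where part (ii) below is obtained for finite-dimensional $\mathcal H$.

\begin{introthm}\label{A}
Let $\mathcal H$ and $\omega$ be as above.
\begin{itemize}
\item[(i)] The $r_i$ generate a copy of the Cuntz algebra $\mathcal O_{\dim\mathcal H}$ in $\Hi$, and this copy is $\sigma$-weakly dense. The algebra $\Hi$ is injective.
\item[(ii)] $\Hi$ is a factor of type $III$. It is of type $III_\lambda$ if $G=\lambda^{\mathbb Z}$ with $0<\lambda<1$, and of type $III_1$ if $G=\mathbb R_+^*$.
\item[(iii)] Let $\dim\mathcal H=n<\infty$. If $\Hi$ is of type $III_\lambda$ with $0<\lambda<1$, then $1/\lambda$ is an algebraic integer. Thus $\lambda$ is algebraic, and if it is rational it is the reciprocal of a natural number. If all $\omega_i$ equal $1/n$, the type is $III_{1/n}$.
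\end{itemize}
\end{introthm}

The proof in \cite{BBDR} computes a table of Choi--Effros products from a formula supplied by dilation theory. It proves factoriality, and obtains density from Takesaki's theorem on conditional expectations. It then shows that the diagonal is maximal abelian, and uses this in two further arguments. One excludes semifiniteness. The other, modelled on \cite{Iz93}, shows in finite dimensions that the centralizer of the vacuum state is a factor, by approximating the canonical endomorphism with the unitaries of Doplicher and Roberts.

Once (i) is known, the type can also be found from the literature on KMS states. This was done by Izumi \cite[Theorem 4.7]{Iz93} for $\mathcal O_n$, and by Thomsen \cite{Th} for a class of graph algebras that includes $\mathcal O_\infty$. Thomsen's proof approximates a central projection of the centralizer by sums of cylinder projections, through several successive reductions. So the infinite-dimensional case of (ii) already follows from \cite{BBDR} and \cite{Th} together. What we offer is the proof.

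None of the steps just described is needed here. We regard a harmonic operator as a bounded matrix with a mean value property, and use that property three times. It gives the commutation rule for the vacuum state in one line (Lemma \ref{kms}). It shows that the matrix is the limit of its Fej\'er sums (Proposition \ref{dense}). Finally, it turns a central element of the centralizer into a bounded harmonic function of a commutative random walk, which must be constant (Proposition \ref{central}). This last step gives factoriality, type $III$ and the subtype together, in every dimension. The one substantial outside result used is the textbook formula of Connes stated in Section 4, on which \cite{BBDR} also relies.

The ingredients have precedents. The formulae of Section 2 and the eigenvectors in Lemma \ref{spectrum} appear in \cite{BBDR}; we prove them again. Sums like ours are familiar from completely positive approximations of Cuntz algebras through Fock space; see for instance \cite{WZ}. The constancy of harmonic functions is a case of the Choquet--Deny theorem \cite{CD}, closely related to the Hewitt--Savage law \cite{HS}, and we prove it by a standard martingale variance argument. The link between types of factors and boundaries of random walks goes back to Connes and Woods \cite{CW}, and was developed for Cuntz--Pimsner algebras by Izumi \cite{Iz16}.

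The same matrix entries also give a brief proof of \cite[Theorem A]{BBDR}.

\begin{introthm}\label{B}
The harmonic operators that are diagonal in the standard basis of $\Fock$ form a diffuse maximal abelian subalgebra of $\Hi$.
\end{introthm}

The article is arranged as follows. Section 2 sets up the matrix entries and the vacuum state. Section 3 proves part (i) of Theorem \ref{A}, and Section 4 proves parts (ii) and (iii). Section 5 contains the proof of Theorem \ref{B}, which is not used elsewhere.

\section{Fock space and the vacuum state}

In this section we fix notation and record the identities on which everything else rests.

Let $\Lambda$ be the set of finite words in the alphabet $\Theta$, including the empty word $\emptyset$. For $I=i_1\cdots i_k$ put $|I|=k$ and
\[
\omega_I=\omega_{i_1}\cdots\omega_{i_k},\qquad r_I=r_{i_1}\cdots r_{i_k},\qquad \varepsilon_I=r_I\Omega=e_{i_k}\otimes\cdots\otimes e_{i_1},
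\]
with $\omega_\emptyset=1$ and $r_\emptyset=1$. The $\varepsilon_I$ form the standard orthonormal basis of $\Fock$. The \emph{entries} of an operator $x$ are the numbers $x_{I,J}=\langle x\varepsilon_J,\varepsilon_I\rangle$. On bounded sets, $\sigma$-weak convergence is the same as convergence of each entry.

Since $l_j\varepsilon_I=\varepsilon_{Ij}$, the equation $x=P_\omega^k(x)$ gives the \emph{mean value property}
\begin{equation}\label{mean}
x_{I,J}=\sum_{|K|=k}\omega_K\,x_{IK,JK}\qquad(x\in\Hi,\ I,J\in\Lambda,\ k\ge0).
\end{equation}

As $r_I$ commutes with every $l_j$, we have $P_\omega(xr_I)=P_\omega(x)r_I$. Hence $r_I\in\Hi$, and for $x\in\Hi$ the operator $xr_I$ is already harmonic. Therefore $x\circ r_I=xr_I$ and, on taking adjoints, $r_I^*\circ x=r_I^*x$. These are the only Choi--Effros products that we have to compute.

\emph{From now on, products are taken in $\Hi$ and the symbol $\circ$ is omitted. As a reminder, we write $s_I$ for $r_I$ viewed as an element of $\Hi$.} Let $\varphi(x)=\langle x\Omega,\Omega\rangle$ be the vacuum state, a normal state on $\Hi$. The preceding paragraph shows that
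\begin{equation}\label{entry}
s_Is_J=s_{IJ},\qquad s_i^*s_j=\delta_{i,j}1,\qquad \varphi(s_I^*xs_J)=x_{I,J}.
\end{equation}
In particular $s_I^*s_J=0$ unless $I$ and $J$ are \emph{comparable}, meaning that one is an initial segment of the other.

\begin{lemma}\label{kms}
For $x\in\Hi$ and $I,J\in\Lambda$,
\begin{equation}\label{key}
\varphi(s_Is_J^*x)=\omega_I\,x_{J,I},\qquad \varphi(xs_Is_J^*)=\omega_J\,x_{J,I}.
\end{equation}
Moreover $\varphi$ is faithful, and $\sum_{|K|=k}s_Ks_K^*=1$ $\sigma$-weakly for each $k$.
\end{lemma}

\begin{proof}
By \eqref{mean} and \eqref{entry}, $\varphi(y)=\sum_{|K|=k}\omega_K\varphi(s_K^*ys_K)$ for all $y\in\Hi$. For $y=s_Is_J^*x$ and $k=|I|$, only $K=I$ contributes. For $y=xs_Is_J^*$ and $k=|J|$, only $K=J$ contributes. This proves \eqref{key}.

If $y\ge0$ and $\varphi(y)=0$, the same formula shows that every diagonal entry of the positive operator $y$ vanishes, so $y=0$. Finally, the projections $s_Ks_K^*$ with $|K|=k$ are mutually orthogonal, and the values $\varphi(s_Ks_K^*)=\omega_K$ add up to $1$. By faithfulness and normality their sum is $1$.
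\end{proof}

\section{$\Hi$ and the Cuntz algebra}

Here we recover a harmonic operator from its entries by an explicit sum. When $\dim\mathcal H=1$, harmonic operators are Toeplitz operators, and the sum is the Fej\'er mean of the symbol.

\begin{proposition}\label{dense}
The linear span of $\{s_Is_J^*:I,J\in\Lambda\}$ is $\sigma$-weakly dense in $\Hi$.
\end{proposition}

\begin{proof}
Fix $x\in\Hi$. For $m\ge1$ and a finite subset $F$ of $\Lambda_m=\{I:m\le|I|<2m\}$, put
\[
T_F=\frac1m\sum_{I,J\in F}x_{I,J}\,s_Is_J^*.
\]
The scalar matrix $(x_{I,J})_{I,J\in F}$ has norm at most $\|x\|$. The row $(s_I)_{I\in F}$ has norm at most $\sqrt m$, because only $m$ lengths occur and so $\sum_{I\in F}s_Is_I^*\le m$. Hence $\|T_F\|\le\|x\|$.

Let $|A|,|B|\le m$ and $I,J\in\Lambda_m$. The entry $(s_Is_J^*)_{A,B}=\varphi(s_A^*s_Is_J^*s_B)$ vanishes unless $I=AK$ and $J=BL$ for some words $K,L$. In that case it equals $\varphi(s_Ks_L^*)=\omega_K\delta_{K,L}$, by \eqref{key}. Thus
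\[
(T_F)_{A,B}=\frac1m\sum_{K:\ AK,\,BK\in F}\omega_K\,x_{AK,BK}.
\]
Put $d=\bigl||A|-|B|\bigr|$. The words $AK$ and $BK$ both lie in $\Lambda_m$ for exactly $m-d$ values of $|K|$. By \eqref{mean}, the words $K$ of each such length contribute an absolutely convergent sum equal to $x_{A,B}$. Therefore
\[
\lim_{F\uparrow\Lambda_m}(T_F)_{A,B}=\Bigl(1-\frac dm\Bigr)x_{A,B}.
\]
Choosing first $m$ and then $F$ large, we approximate any finitely many entries of $x$ as closely as we wish. Since $\|T_F\|\le\|x\|$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
By \eqref{entry} and Lemma \ref{kms}, the $s_i$ satisfy the Cuntz relations, so the $C^*$-algebra they generate is $\mathcal O_{\dim\mathcal H}$ \cite{Cu}. It is dense by Proposition \ref{dense}. Injectivity comes from the definition of $\Hi$: a UCP map from an operator system into $\Hi$ extends to any larger operator system as a map into $B(\Fock)$, by Arveson's extension theorem, and we compose the extension with $E$.
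\end{proof}

\section{Centralizer and type}

In this section we find the type of $\Hi$. Let $\theta$ be a faithful normal state on a von Neumann algebra $M$. Its centralizer is
\[
M_\theta=\{x\in M:\theta(xy)=\theta(yx)\text{ for all }y\in M\}.
\]
Its modular operator is $\Delta_\theta=S^*S$, where $S$ is the closure of $y\mapsto y^*$ in the completion of $M$ for the inner product $\langle x,y\rangle_\theta=\theta(y^*x)$.

For a factor $M$, Connes' invariant $S(M)$ is the intersection of the spectra of the modular operators of all faithful normal semifinite weights. The factor is of type $III$ exactly when $0\in S(M)$. It is of type $III_\lambda$, $0<\lambda<1$, when $S(M)=\{0\}\cup\lambda^{\mathbb Z}$, and of type $III_1$ when $S(M)=[0,\infty)$. We shall use the following standard fact (\cite[\S3.2]{Co}; see also \cite[Proposition 3.4.7]{Su}).

\medskip
\noindent\textbf{Connes' formula.} \emph{If $\theta$ is a faithful normal state on a factor $M$ and $M_\theta$ is a factor, then $S(M)=\Sp\Delta_\theta$.}
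\medskip

\begin{lemma}\label{spectrum}
$\Sp\Delta_\varphi=\{0\}\cup G$.
\end{lemma}

\begin{proof}
Let $a=s_Is_J^*$ and $c=\omega_I/\omega_J$. By \eqref{key}, for all $y\in\Hi$,
\[
\langle Sy,Sa\rangle_\varphi=\varphi(ay^*)=c\,\varphi(y^*a)=\langle ca,y\rangle_\varphi .
\]
Hence $Sa$ lies in the domain of $S^*$ and $\Delta_\varphi a=ca$. These nonzero eigenvectors are total by Proposition \ref{dense}. So the spectrum is the closure in $[0,\infty)$ of $\{\omega_I/\omega_J:I,J\in\Lambda\}$. This set is the group generated by the $\omega_i$, and it accumulates at $0$.
\end{proof}

\begin{proposition}\label{central}
The centralizer $\Hi_\varphi$ is a factor.
\end{proposition}

\begin{proof}
Let $x$ lie in the center of $\Hi_\varphi$. We first show that $x$ is diagonal. If $\omega_I\ne\omega_J$, then $x_{J,I}=0$, because the two expressions in \eqref{key} are equal.

If $\omega_I=\omega_J$, then \eqref{key} shows that $s_Is_J^*\in\Hi_\varphi$. Thus $x$ commutes with $s_Is_J^*$, and multiplying on the right by $s_J$ gives
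\begin{equation}\label{move}
xs_I=s_I\,s_J^*xs_J .
\end{equation}
Distinct words of equal weight are incomparable, since every $\omega_i<1$. So for $I\neq J$, applying $\varphi(s_J^*\,\cdot\,)$ to \eqref{move} gives $x_{J,I}=0$. Hence $x$ is diagonal.

Applying $\varphi(s_I^*\,\cdot\,)$ to \eqref{move} instead, we see that $f(I)=x_{I,I}$ depends only on $\omega_I$. In particular $f(KI)=f(IK)$ for all words $I,K$. It remains to show that $f$ is constant. Put
\[
V_k=\sum_{|K|=k}\omega_K|f(K)|^2\le\|x\|^2,
\]
and fix a word $I$ of length $m\ge1$. By \eqref{mean}, $f(K)$ is the mean of the values $f(KL)$, $|L|=m$, with weights $\omega_L$. The usual formula for the variance therefore gives
\begin{align*}
V_{k+m}-V_k&=\sum_{|K|=k}\omega_K\sum_{|L|=m}\omega_L\,|f(KL)-f(K)|^2\\
&\ge\omega_I\sum_{|K|=k}\omega_K\,|f(IK)-f(K)|^2\\
&\ge\omega_I\,|f(I)-f(\emptyset)|^2 .
\end{align*}
In the second line we kept only $L=I$ and used $f(KI)=f(IK)$. The third line follows from the Cauchy--Schwarz inequality and \eqref{mean}. The last expression does not depend on $k$, and the sequence $V_0,V_m,V_{2m},\dots$ is bounded. Hence $f(I)=f(\emptyset)$, and $x$ is a scalar.
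\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{A}(ii) and (iii)]
The center of $\Hi$ is contained in the center of $\Hi_\varphi$, so $\Hi$ is a factor by Proposition \ref{central}. Connes' formula and Lemma \ref{spectrum} give $S(\Hi)=\{0\}\cup G$. This is (ii).

Suppose that $\dim\mathcal H=n<\infty$ and that $\Hi$ is of type $III_\lambda$ with $0<\lambda<1$. Then $G=\lambda^{\mathbb Z}$, so $\omega_i=\lambda^{k_i}$ with integers $k_i\ge1$. Let $k=\max_ik_i$. The relation $\sum_i\omega_i=1$ says that $1/\lambda$ is a root of the monic integer polynomial
\[
t^k-\sum_{i=1}^nt^{k-k_i}.
\]
Thus $1/\lambda$ is an algebraic integer, and it is a natural number if it is rational. Finally, if all $\omega_i$ equal $1/n$, then $G=(1/n)^{\mathbb Z}$.
\end{proof}

\section{A diffuse masa in $\Hi$}

We close with the proof of Theorem \ref{B}. Let $\mathcal D_\omega$ be the set of diagonal harmonic operators. Write $p_I=s_Is_I^*$ and $\rho=\max_i\omega_i<1$.

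\begin{proof}[Proof of Theorem \ref{B}]
The map $P_\omega$ takes diagonal operators to diagonal operators, and hence so does $E$. Thus $\mathcal D_\omega$ is an abelian von Neumann subalgebra of $\Hi$.

Next, each $p_I$ lies in $\mathcal D_\omega$. For distinct words $A,B$ of length at least $|I|$, the entry $\varphi(s_A^*s_Is_I^*s_B)$ vanishes unless $A=IA'$ and $B=IB'$, and then it equals $\delta_{A',B'}=0$. By \eqref{mean}, all the other off-diagonal entries vanish too.

Let $x\in\Hi$ commute with every $p_I$. For incomparable $A,B$ we have $s_A^*xs_B=s_A^*p_Bxs_B=0$, so $x_{A,B}=0$. If $B=AC$ with $C\ne\emptyset$, then $AK$ and $BK$ are comparable only when $K$ is an initial segment of $CK$, hence of $CCC\cdots$. So at most one term of \eqref{mean} survives for each $k$, and $|x_{A,B}|\le\rho^k\|x\|$ for all $k$. The case $A=BC$ is symmetric. Hence $x\in\mathcal D_\omega$, and $\mathcal D_\omega$ is maximal abelian.

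Finally, by Lemma \ref{kms}, a minimal projection $q$ of $\mathcal D_\omega$ would lie under some $p_K$ with $|K|=k$, for every $k$. Then $\varphi(q)\le\rho^k$ for all $k$, which contradicts faithfulness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBDR} B. V. R. Bhat, P. Bikram, S. De and N. Rakshit, \emph{Poisson boundary on full Fock space}, arXiv:2109.02010.

\bibitem{CE} M.-D. Choi and E. G. Effros, \emph{Injectivity and operator spaces}, J. Funct. Anal. 24 (1977), 156--209.

\bibitem{CD} G. Choquet and J. Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris 250 (1960), 799--801.

\bibitem{Co} A. Connes, \emph{Une classification des facteurs de type III}, Ann. Sci. \'Ecole Norm. Sup. (4) 6 (1973), 133--252.

\bibitem{CW} A. Connes and E. J. Woods, \emph{Hyperfinite von Neumann algebras and Poisson boundaries of time dependent random walks}, Pacific J. Math. 137 (1989), 225--243.

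\bibitem{Cu} J. Cuntz, \emph{Simple $C^*$-algebras generated by isometries}, Comm. Math. Phys. 57 (1977), 173--185.

\bibitem{HS} E. Hewitt and L. J. Savage, \emph{Symmetric measures on Cartesian products}, Trans. Amer. Math. Soc. 80 (1955), 470--501.

\bibitem{Iz93} M. Izumi, \emph{Subalgebras of infinite $C^*$-algebras with finite Watatani indices. I. Cuntz algebras}, Comm. Math. Phys. 155 (1993), 157--182.

\bibitem{Iz04} M. Izumi, \emph{Non-commutative Poisson boundaries}, in Discrete Geometric Analysis, Contemp. Math. 347, Amer. Math. Soc., 2004, 69--81.

\bibitem{Iz16} M. Izumi, \emph{The flow of weights and the Cuntz--Pimsner algebras}, arXiv:1608.07121.

\bibitem{Su} V. S. Sunder, \emph{An Invitation to von Neumann Algebras}, Universitext, Springer, 1987.

\bibitem{Th} K. Thomsen, \emph{The factor type of conservative KMS weights on graph $C^*$-algebras}, arXiv:1805.05637.

\bibitem{WZ} W. Winter and J. Zacharias, \emph{The nuclear dimension of $C^*$-algebras}, Adv. Math. 224 (2010), 461--498.

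\end{thebibliography}

\end{document}
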